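\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Ranexp}{\R_{\mathrm{an},\exp}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Mon}{\mathfrak{M}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Integer-valued functions in the Pfaffian closure]{Integer-valued functions definable in the Pfaffian closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilkie's analogue of P\'olya's theorem says that an integer-valued function which is definable in $\Ranexp$, and is $O(C^x)$ for some $C<2$, agrees with a polynomial near infinity. We prove this, with the same optimal constant, for every unary function definable in the Pfaffian closure of $\Ran$. For $C<4$ we show that such a function is an exponential polynomial. The main step is to approximate bounded definable germs, to arbitrary exponential accuracy, by bounded holomorphic functions on large discs in the right half-plane.
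\end{abstract}

\maketitle

\section{Introduction}

In \cite{JTW}, Jones, Thomas and Wilkie looked for real analogues of P\'olya's theorem \cite{Polya} that $2^z$ is the smallest transcendental entire function with integer values at the positive integers. They replaced holomorphy by definability in an o-minimal structure. Call $f:(a,\infty)\to\R$ \emph{integer-valued} if $f(n)\in\Z$ for all large integers $n$. By counting rational points, they showed that an integer-valued function definable in $\R_{\exp}$ is eventually a polynomial if it is $O(\exp(x^\epsilon))$ for every $\epsilon>0$. Wilkie \cite{Wilkie} reached the optimal bound $O(C^x)$, $C<2$, in the structure $\Ranexp$. Bhardwaj, McCulloch, Ramachandran and Woo \cite{BMRW} then treated $C=2^{1+10^{-5}}$ in the same structure.

These sharp results depend on an explicit description of the germs definable in $\Ranexp$. They do not cover functions built from the error function, the logarithmic integral, or solutions of Riccati and Abel equations. The natural setting for such functions is Speissegger's Pfaffian closure $\Pf$ of $\Ran$, an o-minimal expansion of $\Ranexp$ in which solutions of definable first order differential equations are again definable \cite{Speissegger}. Even for Pfaffian functions in Khovanskii's sense, the counting theorems of \cite{Pila,JT} only reach growth $\exp(x^\epsilon)$. For $\Pf$ itself we know of no earlier result beyond polynomial growth. Here we settle the problem for $\Pf$. From now on, \emph{definable} refers to $\Pf$.

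\begin{thm}\label{polya}
Suppose that $f$ is definable and integer-valued, and that $f(x)=O(C^x)$ for some $C<2$. Then there is $P\in\Q[X]$ such that $f(x)=P(x)$ for all large $x$.
\end{thm}

The function $2^x$ shows that the constant is best possible. We deduce the theorem from the following classification.

\begin{thm}\label{four}
Suppose that $f$ is definable and integer-valued, and that $f(x)=O(C^x)$ for some $C<4$. Then for all large $x$
\[
f(x)=\sum_{i=1}^p P_i(x)\alpha_i^x,
\]
where each $\alpha_i$ is an algebraic integer all of whose conjugates lie in $(0,C]$, and $P_i\in\Q(\alpha_i)[X]$.
\end{thm}

By Kronecker's theorem, only the bases $1$ and $2$ occur when $C<(3+\sqrt5)/2$. For $\Ranexp$, Wilkie conjectured that one obtains exponential polynomials at every exponential rate \cite{Wilkie}. We claim nothing for $C\ge4$. O-minimality alone does not imply Theorem \ref{polya}, as an example at the end of the paper shows.

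Most of our work goes into the next result, which does not involve arithmetic.

\begin{thm}\label{approx}
Suppose that $f$ is definable and bounded near $+\infty$. Let $\Delta$ be a closed disc with real centre contained in $\{\Re z>0\}$, and let $A>0$. Then for large $N$ there are functions $F_N$, holomorphic on $\Delta$ and bounded there independently of $N$, such that
\[
|F_N(z)-f(Nz)|\le e^{-AN}\qquad(z\in\Delta\cap\R).
\]
\end{thm}

For $\Ranexp$, continuation theorems are proved in \cite{Wilkie} and \cite{KS} by following the construction of a germ from exponentials, logarithms and convergent series. Germs in $\Pf$ are defined implicitly and their asymptotic series may diverge, so we argue differently. Using the theorem of the complement of Lion and Speissegger \cite{LS}, we place $f$ in a Hardy field of finite dimension whose defining differential system has a triangular variational equation. This field has only finitely many scales of growth, and we improve the accuracy of the approximation one scale at a time. Each step is a fixed point argument, in a norm which measures how well a real function can be approximated by bounded holomorphic ones.

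Two ingredients have close relatives in the literature. Lemma \ref{dense} belongs with the results of Grigoriev and Singer \cite{GS} and van der Hoeven \cite{vdH} on the supports of series solving differential equations. Fixed point arguments for equations whose linear part splits are central to the work of Aschenbrenner, van den Dries and van der Hoeven on Hardy fields \cite{ADH}. The passage from Theorem \ref{approx} to Theorem \ref{four} is a local form of the classical method of Pisot \cite{Pisot} and Buck \cite{Buck}.

\section{Preliminaries}

Let $\Ha$ be the Hardy field of definable germs at $+\infty$, and put $\delta=x\,d/dx$. If $g\in\Ha$ is bounded then $\delta g\to0$. Applying this to $|f|^{\epsilon}$ or $|f|^{-\epsilon}$ gives
\begin{equation}\label{logder}
\delta f/f=o\big(\max(|f|,|f|^{-1})^\epsilon\big)\qquad(f\in\Ha^\times,\ \epsilon>0).
\end{equation}

We say \emph{subanalytic} for definable in $\Ran$, and regard $\Ha$ as an elementary extension of $\Ran$. An \emph{analytic subfield} is a subfield of $\Ha$ which contains $\R$ and is closed under restricted analytic functions and roots of positive elements. Dimensions and bases of such fields refer to definable closure in the sense of $\Ran$. The first two facts below come from \cite[Sections 2 and 3]{DMM}. The third comes from \cite[Section 2]{DL}, since $\Ran$ is polynomially bounded.

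\begin{propn}\label{facts}
\begin{enumerate}
\item Every subanalytic function is given piecewise by terms formed from constants, field operations, roots and restricted analytic functions. Analytic subfields are elementary substructures of $\Ha$.
\item If an analytic subfield has finite dimension, then its value group with respect to the ring of bounded germs has finite dimension over $\Q$.
\item Let $O$ be a convex subring of an analytic subfield, with maximal ideal $I$. If $k$ is maximal among the analytic subfields contained in $O$, then $O=k\oplus I$.
\end{enumerate}
\end{propn}

Let $k$ be an analytic subfield with finite basis $t$. A subanalytic condition satisfied by $t$ holds \emph{near $t$}, that is, on an open subanalytic set containing $t(x)$ for all large $x$. So each element of $k$ is $g(t)$ for a subanalytic $g$ which is analytic near $t$, and the partial derivatives $\partial_i$ are derivations of $k$. Put $\Omega_k=\bigoplus k\,dt_i$, with the usual map $d:k\to\Omega_k$.

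A derivation $\xi$ from $k$ to an extension field is \emph{analytic} if
\[
\xi(G(a))=\sum_i\partial_iG(a)\,\xi(a_i)
\]
whenever $a$ is a bounded tuple from $k$ and $G$ is analytic near $\lim a$. By induction on terms, $\xi$ then factors through a $k$-linear map on $\Omega_k$. If $\xi$ takes values in $k$, it is given by a subanalytic vector field near $t$. It then acts on $\Omega_k$ by the Lie derivative $\Lie(a\,db)=\xi(a)\,db+a\,d(\xi b)$. We call $(k,\xi)$ \emph{triangular} if $\Omega_k$ has a complete flag of subspaces stable under $\Lie$.

We turn to two estimates. A \emph{disc} will be a closed disc $\Delta\subseteq\{\Re z>0\}$ with real centre and with $1$ in its interior. We write $J=[a,b]=\Delta\cap\R$ and $\rho=(b-a)/2$. Let $\A(\Delta)$ be the algebra of functions continuous on $\Delta$, holomorphic inside it and real on $J$. Supremum norms are written $\|\cdot\|_\Delta$ and $\|\cdot\|_J$. The two constants theorem and Cauchy's inequality give the following.

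\begin{lemma}\label{twoconstants}
If $\Delta$ lies in the interior of a disc $\Delta'$, then there are $c>0$ and $\theta\in(0,1)$ such that
\[
\|F\|_\Delta+\|F'\|_\Delta\le c\,\|F\|_{\Delta'\cap\R}^{\theta}\|F\|_{\Delta'}^{1-\theta}\qquad(F\in\A(\Delta')).
\]
\end{lemma}

For $B\ge\max(1,1/\rho)$ put $W(z)=\exp(-B\min(z-a,b-z))$ on $J$. For continuous $u:J\to\R$ define
\[
\|u\|_B=\inf_{U\in\A(\Delta)}\big(\|U\|_\Delta+\|(u-U)/W\|_J\big).
\]
As $0<W\le1$, this is a Banach algebra norm on $C(J)$, and $\|u\|_J\le\|u\|_B$.

\begin{lemma}\label{linear}
Suppose that $p\in\A(\Delta)$ and $z_0\in\{a,b\}$ satisfy one of the following conditions.
\begin{enumerate}
\item[(S)] We have $|p|\le B/2$ on $J$, and $\Re\int_\zeta^zp\le C_0$ whenever $z\in\Delta$ and $\zeta$ lies on the segment $[z_0,z]$.
\item[(F)] We have $|p|\ge24B$ on $\Delta$, and $z_0$ is $a$ or $b$ according as $p$ is negative or positive on $J$.
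\end{enumerate}
If $g\in C(J)$ and $u'=pu+g$ on $J$, then $\|u\|\le C_1(|u(z_0)|+\|g\|)$ for each of the norms $\|\cdot\|_J$ and $\|\cdot\|_B$. Here $C_1$ depends only on $\Delta$ and $C_0$.
\end{lemma}

\begin{proof}
For $\|\cdot\|_J$ this follows from variation of constants. For the other norm, it suffices to take $g=U+v$ with $\|U\|_\Delta\le1$, $|v|\le W$ and $|u(z_0)|\le1$, and to bound $\|u\|_B$.

Assume (S). Let $u_1$ be the solution of $u_1'=pu_1+v$ which vanishes at the centre of $J$. For $\zeta$ between the centre and $z$ we have $W(\zeta)=W(z)e^{-B|z-\zeta|}$, so $|u_1|\le2W/B$. The function $u-u_1$ solves the equation with right-hand term $U$, and so extends to an element of $\A(\Delta)$. Variation of constants along segments from $z_0$ bounds it by $e^{C_0}(3+2\rho)$.

Assume (F), and put $n=\lceil\rho B\rceil\le2\rho B$. Let $V$ be the de la Vall\'ee Poussin operator of order $n$ on $\A(\Delta)$. It has norm at most $3$, its values are polynomials of degree less than $2n$, and it preserves the first $n$ Taylor coefficients at the centre. Bernstein's inequality gives $\|(VF)'\|_\Delta\le12B\|F\|_\Delta$. By the contraction principle, the equation
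\[
U_1=\big((VU_1)'-U\big)/p
\]
has a solution with $\|U_1\|_\Delta\le1$. Put $U_2=VU_1$. By the Schwarz lemma, $|U_1-U_2|\le4W$ on $J$. Hence
\[
(u-U_2)'=p(u-U_2)+v_1,\qquad|v_1|=|v-p(U_1-U_2)|\le5|p|W.
\]
For $z\in J$ and $\zeta$ between $z_0$ and $z$, let $\sigma$ be the integral of $|p|$ over the interval between $\zeta$ and $z$. Then $\exp\int_\zeta^zp=e^{-\sigma}$ and $W(\zeta)\le W(z)e^{\sigma/2}$. Since $W(z_0)=1$, variation of constants gives $|u-U_2|\le14W$. So $\|u\|_B\le17$.
\end{proof}

\section{Germs definable in the Pfaffian closure}

We need the following consequence of the Main Theorem, Corollary 1 and the fibre cutting statement (P3) in the introduction of \cite{LS}.

\begin{thm}[Lion and Speissegger]\label{LS}
A definable set of dimension one is a finite union of coordinate projections of definable sets $Z\cap X_p$ of dimension at most one, of the following form. The set $Z$ is subanalytic. There is a subanalytic $C^2$ manifold $X_0$ with subanalytic $C^1$ distributions $TX_0=d_0\supset\dots\supset d_p$, where $d_i$ has codimension $i$. And $X_0\supset\dots\supset X_p$ are manifolds such that $X_i$ has tangent space $d_i$ at each of its points.
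\end{thm}

\begin{propn}\label{field}
Every $f\in\Ha$ lies in an analytic subfield $H$ of finite dimension such that $x,e^x\in H$, $\delta H\subseteq H$, and $(H,\delta)$ is triangular.
\end{propn}

\begin{proof}
Apply Theorem \ref{LS} to the graph of $(f,e^x)$. Definable choice gives a tuple $\gamma$ from $\Ha$, including $x,f,e^x$ among its coordinates, such that $\gamma(x)$ lies in one of the sets $Z\cap X_p$ for large $x$. Let $H$ be the analytic subfield generated by $\gamma$. Choose a subtuple $y=(y_1,\dots,y_n)$ which is a basis of $H$, with $y_1=x$. Then $\gamma=\phi(y)$, where near $y$ the map $\phi$ is subanalytic, analytic and injective, with values in $Z\cap X_0$.

On a subanalytic open subset of $X_0$ containing $\gamma(x)$ for large $x$, choose subanalytic $C^1$ one-forms of which the first $i$ have common kernel $d_i$. Let $\omega_1,\dots,\omega_p\in\Omega_H$ be their pullbacks by $\phi$. They all annihilate $\delta y$.

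We claim that $dx,\omega_1,\dots,\omega_p$ span $\Omega_H$. If not, their common kernel contains a nowhere zero analytic vector field near $y$. The image under $\phi$ of its trajectory through $y(x)$ lies in $Z$, is tangent to $d_p$ and starts on $X_p$. By uniqueness for differential equations it stays on $X_p$ for a short time. So $Z\cap X_p$ has an infinite fibre over each large $x$, contrary to its dimension.

It follows that $\delta y$ is the unique solution of the linear equations $dx(\delta y)=x$ and $\omega_i(\delta y)=0$. Thus $\delta y\in H^n$ and $\delta H\subseteq H$.

The $i$th form restricts to zero on $X_i$, and hence so does its exterior derivative. Therefore $d\omega_i$ vanishes, at $y$, on the common kernel of $\omega_1,\dots,\omega_i$. This kernel contains $\delta y$. By Cartan's formula, $\Lie\omega_i=d\omega_i(\delta y,\cdot)$ lies in the span of $\omega_1,\dots,\omega_i$. As $\Lie(dx)=dx$, we obtain a stable complete flag.
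\end{proof}

Fix such an $H$. By Proposition \ref{facts}(2) it has finitely many convex subrings
\[
O_0\subset O_1\subset\dots\subset O_R=H,
\]
with $O_0$ the ring of bounded germs. Let $I_j$ be the maximal ideal of $O_j$. By \eqref{logder}, both $O_j$ and $I_j$ are stable under $\delta$. By Proposition \ref{facts}(3) there are analytic subfields $\R=k_0\subset\dots\subset k_R=H$ with $O_j=k_j\oplus I_j$. Let $\pi_j:O_j\to k_j$ be the projection. Then $\delta_j=\pi_j\delta$ is an analytic derivation of $k_j$.

For $j\ge1$ choose a positive $m_j\in I_{j-1}\setminus I_j$, and put
\[
w_j(g)=\lim_{x\to\infty}\frac{\log|g|}{\log m_j}\qquad(g\in H).
\]
The sets $O_j$, $O_{j-1}$, $I_{j-1}$ and $I_j$ are given by $w_j>-\infty$, $w_j\ge0$, $w_j>0$ and $w_j=\infty$, respectively.

For the rest of this section fix $j\ge1$, and write $K=k_j$, $k=k_{j-1}$, $m=m_j$ and $w=w_j$. Then $w$ is a real valuation on $K$ with residue field $k$. Its value group is a finite dimensional $\Q$-vector space. Choose a subgroup $\Mon$ of $K^{>0}$ which $w$ maps isomorphically onto the value group. Let $E=k[\Mon]$ be the ring of finite sums of terms $c\mu$, with $c\in k$ and $\mu\in\Mon$. By Kaplansky's theorem \cite{Kaplansky}, we can regard $K$ as a valued subfield of the Hahn field $k((\Mon))$, compatibly with $E$.

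\begin{lemma}\label{closed}
Let $K'\supseteq E$ be a subfield of $k((\Mon))$ which is closed in the valuation topology. Then $K\cap K'$ is an analytic subfield. A continuous derivation $K'\to k((\Mon))$ which is analytic on $k$ is analytic on $K\cap K'$.
\end{lemma}

\begin{proof}
The field $K'$ is complete, with real closed residue field and divisible value group, so it is real closed. Write a bounded tuple from $K\cap K'$ as $c+h$, with $c$ from $k$ and $w(h_i)>0$. If $G$ is analytic near its limit, then Taylor's theorem gives $G(c+h)=\sum\partial^\alpha G(c)h^\alpha/\alpha!$, with convergence for $w$. So $G(c+h)\in K'$. Differentiating term by term gives the second assertion.
\end{proof}

\begin{lemma}\label{descent}
If $(K,\delta_j)$ is triangular, then so is $(k,\delta_{j-1})$. Hence all the $(k_i,\delta_i)$ are triangular.
\end{lemma}

\begin{proof}
Let $O=K\cap O_{j-1}$, and let $\Omega^0$ be the $O$-span of $dO$ in $\Omega_K$. Extend the derivations $\partial_i$ of $k$ coefficientwise to $k((\Mon))$. By Lemma \ref{closed} they define linear maps on $\Omega_K$. Taking constant terms, we obtain an $O$-linear surjection
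\[
\Pi:\Omega^0\to\Omega_k,\qquad\Pi(a\,db)=\pi_{j-1}(a)\,d\pi_{j-1}(b).
\]
This commutes with the Lie derivatives. Let $(\Omega_i)$ be a stable complete flag in $\Omega_K$. The spaces $\Pi(\Omega_i\cap\Omega^0)$ are then stable. Of any two elements of $\Omega_i\cap\Omega^0$, one is an $O$-multiple of the other modulo $\Omega_{i-1}\cap\Omega^0$. So the dimensions of these spaces increase by at most one at each step.
\end{proof}

\begin{lemma}\label{dense}
The ring $E$ is dense in $K$.
\end{lemma}

\begin{proof}
Define an analytic derivation of $K$ by $Dg=\pi_j(mg'/m')$. L'H\^opital's rule shows that this makes sense and that
\begin{equation}\label{hopital}
\lim_{x\to\infty}Dg/g=w(g)\qquad(g\in K^\times).
\end{equation}
In particular $w(Dg)\ge w(g)$. Define a derivation of $E$ by
\[
D_0(c\mu)=\big(\pi_{j-1}(Dc)+c\,\pi_{j-1}(D\mu/\mu)\big)\mu.
\]
The derivation $D-D_0$ is analytic on $k$. So $(D-D_0)(c\mu)/\mu$ lies in the $k$-span of finitely many elements of positive valuation, coming from a basis of $k$ and a $\Q$-basis of $\Mon$. Hence there is $\eta>0$ such that $w((D-D_0)g)\ge w(g)+\eta$ for all $g\in E$.

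Suppose that $y\in K$ is not in the closure of $E$. Then its series begins with terms $z_1,z_2,\dots$ whose valuations $s_1<s_2<\cdots$ have a finite limit $s$. After subtracting finitely many terms we can assume that $s_1>s-\eta$. Let $n=\dim K$, and for $0\le l\le n$ put
\[
Y_l=D^ly,\qquad Y_l^{(i)}=\sum_{h<i}D_0^lz_h\in E.
\]
Then $w(Y_l-Y_l^{(i)})\ge s_i$. Also, \eqref{hopital} and induction on $l$ show that $D_0^lz_h/z_h\to s_h^l$ as $x\to\infty$.

We claim that every nonzero $P\in E[X_0,\dots,X_n]$ satisfies $P(Y)\ne0$ and
\begin{equation}\label{gauss}
w(P(Y))<w(\partial_lP(Y))+s\qquad(0\le l\le n).
\end{equation}
This is clear for constants, and we use induction on the degree. For nonconstant $P$, the inductive hypothesis shows that $v=\min_lw(\partial_lP(Y))$ is finite, and that $w(\partial^\alpha P(Y))+|\alpha|s>v+s$ when $|\alpha|\ge2$. Take $\mu\in\Mon$ with $w(\mu)=v$, and let $c_l\in k$ be the coefficient of $\mu$ in $\partial_lP(Y)$. For large $i$, Taylor's formula gives
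\[
P(Y^{(i)})=P(Y)-\mu\sum_lc_l(Y_l-Y_l^{(i)})
\]
up to terms of valuation greater than $v+s$.

Suppose that $w(P(Y))\ge v+s$. Since $P(Y^{(i)})$ and the $Y_l^{(i)}$ lie in $E$, the series $\sum c_lY_l$ has only finitely many terms of valuation less than $s$. So $\sum_lc_lD_0^lz_h=0$ for all large $h$. Divide by $z_h\max_l|c_l|$ and let $x\to\infty$. We find that infinitely many $s_h$ are roots of one nonzero real polynomial. This is impossible, so the claim holds.

Thus $Y_0,\dots,Y_n$ are algebraically independent over $E$. On the field generated by $E$ and $Y$, the derivations $\partial/\partial Y_l$ lower valuations by at most $s$, by \eqref{gauss}. They therefore extend continuously to its closure $K'$. By Lemma \ref{closed} they are analytic on $K\cap K'$. So $dY_0,\dots,dY_n$ are linearly independent in $\Omega_{K\cap K'}$, although $\dim(K\cap K')\le n$. This contradiction proves the lemma.
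\end{proof}

\section{Approximation by holomorphic functions}

We keep the field $H$ of the previous section. Let $O_r$ be the smallest convex subring containing $e^x$, and take $m_r=e^{-x}$. Put $M_0=1$ and $M_j=-\log m_j$ for $1\le j\le r$. Then $M_{j-1}=o(M_j)$ and $M_j=O(x)$. So $\lim\delta M_j/M_j\in[0,1]$, and $M_j(Nz)$ is comparable to $M_j(N)$ for $z$ in a compact subset of $(0,\infty)$. In estimates involving $N$ we write $M_j$ for $M_j(N)$.

An \emph{$A$-approximation} of $g\in H$ at level $j$, on a disc $\Delta$, is a family of functions $\tilde g\in\A(\Delta)$, indexed by large $N$, such that
\[
|\tilde g(z)-g(Nz)|\le e^{-AM_j}\qquad(z\in J).
\]
We shall prove the following statement by induction on $j\le r$.
\begin{enumerate}
\item[$(*_j)$] For every disc and every $A>0$, each bounded element of $H$ has an $A$-approximation at level $j$ which is bounded independently of $N$.
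\end{enumerate}
For $j=0$ we take $\tilde g=\lim g$.

At a given level $j$, call a quantity depending on $A$ and $N$ \emph{moderate} if it is at most $e^{CM_j}$ in modulus for large $N$, with $C$ independent of $A$. Call it \emph{small} if, for each $A'$ and all sufficiently large $A$, it is at most $e^{-A'M_j}$ in modulus for large $N$. For functions these bounds are to be uniform.

\begin{lemma}\label{growth}
Assume $(*_j)$. On any disc, each $g\in O_j$ has moderate $A$-approximations for all $A$. They can be chosen so that the following hold uniformly as $N\to\infty$.
\begin{enumerate}
\item If $g$ is bounded, then $\tilde g\to\lim g$.
\item If $g$ is unbounded but bounded by a power of $x$, then $\tilde g(z)/g(N)\to z^\kappa$, where $\kappa=\lim\delta g/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that $j\ge1$. Part (1) follows from Vitali's theorem, applied on a larger disc. For unbounded $g$ put $h=\delta g/g$, and take
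\[
\tilde g(z)=g(N)\exp\int_1^z\tilde h(\zeta)\,\frac{d\zeta}{\zeta},
\]
with $\tilde h$ a sufficiently accurate approximation of $h$. If $g$ is bounded by a power of $x$ then $h$ is bounded, and (1) gives (2). Otherwise $h$ is unbounded, and $h=O(\delta M_j)=O(M_j)$ by l'H\^opital's rule. So (2) applies to $h$. It gives $\|\tilde h\|_\Delta=O(M_j)$, with a constant independent of $A$.
\end{proof}

We always use these approximations. We choose them on a disc larger than the one required, so that Lemma \ref{twoconstants} can be applied finitely many times. It shows that a moderate holomorphic function which is small on the real axis is small on $\Delta$, together with its derivative. In particular, comparing $\tilde g$ with $g(N)+\int_1^z\widetilde{\delta g}\,d\zeta/\zeta$ shows that $z\tilde g'-\widetilde{\delta g}$ is small.

By a \emph{tube} we mean a set $\Delta\times\{h\in\C^n:|h|\le e^{-CM_j}\}$, with $C$ independent of $A$.

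\begin{lemma}\label{tube}
Assume $(*_j)$. Let $t$ be a basis of $k_j$, and let $g$ be subanalytic and analytic near $t$. For large $A$ there is a moderate holomorphic function $\hat g$ on a tube, real at real points, such that
\[
\hat g(z,h)=g(\tilde t(z)+h)
\]
for $z\in J$ and real $h$ near $t(Nz)-\tilde t(z)$. Moreover, $\hat g(z,0)-\widetilde{g(t)}(z)$ is small on $\Delta$.
\end{lemma}

\begin{proof}
The last assertion follows from the first, by Cauchy's inequality in $h$ and Lemma \ref{twoconstants}. If $j=0$ then $t$ is empty. Otherwise we use induction on a term which gives $g$ near $t$. Variables, constants, sums and products cause no difficulty, and a subterm which vanishes at $t$ vanishes near $t$.

Suppose that the result holds for $g$, and that $g(t)\ne0$. Then $1/g(t)\in k_j$, and the product of its approximation with $\hat g(z,0)$ differs from $1$ by a small amount. So $1/\hat g$ is moderate on a thinner tube. As tubes are simply connected, we can also extract roots when $g(t)>0$. Finally, if $g(t)$ is bounded then $\hat g\to\lim g(t)$ uniformly on a thinner tube, by Lemma \ref{growth}(1). This allows substitution into restricted analytic functions.
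\end{proof}

Next we check the hypotheses of Lemma \ref{linear}.

\begin{lemma}\label{diagonal}
Assume $(*_{j-1})$, where $1\le j\le r$, and let $\lambda\in O_{j-1}$. Put $p=\tilde\lambda/z$, with the approximation taken at level $j-1$, and put $B=\beta M_j$. There is $\beta_0$ such that, for each $\beta\ge\beta_0$, condition \textup{(S)} or \textup{(F)} holds when $A$ and then $N$ are large. The constant $C_0$ is independent of $A$ and $N$. If $\lim|\lambda|/M_j\le1$, then $\beta_0$ depends only on $\Delta$.
\end{lemma}

\begin{proof}
Suppose first that $|\lambda|/M_j\to\infty$. If $\lambda$ is bounded by a power of $x$, then Lemma \ref{growth}(2) gives (F). Otherwise $x\in O_{j-1}$, and $g=x^2/\lambda$ tends to $0$. Then $\tilde g\to0$ and $\tilde g\tilde\lambda-(Nz)^2$ is small. So $|\tilde\lambda|\ge N^2$, and again (F) holds.

Now suppose that $\lambda=O(M_j)$. By Lemma \ref{growth}, $|p|\le B/2$ for a suitable $\beta_0$. If $\lambda$ is bounded then so is $p$, and (S) holds. Otherwise $q=p/\lambda(N)$ tends to $z^{\kappa-1}$ on a larger disc, with $0\le\kappa\le1$. Since $q$ is real on the real axis, we have
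\[
\arg q(\zeta)=-(1-\kappa)\arg\zeta+o(\Im\zeta)
\]
as $N\to\infty$, uniformly for $\zeta\in\Delta$ with $\Im\zeta>0$.

Put $\alpha=\arg(\zeta-a)$ and $\alpha'=-\arg(b-\zeta)$. Then $\alpha+\alpha'\le\pi/2$, since $\zeta\in\Delta$. Both $\alpha'$ and $\alpha-\arg\zeta$ are at least a fixed positive multiple of $\Im\zeta$. So for large $N$, both $\alpha+\arg q$ and $-\alpha'+\arg q$ lie in $[-\pi/2,\pi/2]$. By symmetry,
\[
\Re\big(q(\zeta)(\zeta-a)\big)\ge0\quad\text{and}\quad\Re\big(q(\zeta)(b-\zeta)\big)\ge0
\]
throughout $\Delta$. Thus (S) holds with $C_0=0$, taking $z_0=a$ if $\lambda<0$ and $z_0=b$ if $\lambda>0$.
\end{proof}

We can now carry out the induction. Since $M_r=x$, Theorem \ref{approx} follows from Proposition \ref{field} and the next result, applied on a larger disc.

\begin{thm}\label{induction}
The statement $(*_j)$ holds for $0\le j\le r$.
\end{thm}

\begin{proof}
Assume $(*_{j-1})$, and use the notation $k,m,w,\Mon$ of the previous section. Fix a bounded $f\in H$, a disc $\Delta_0$ and $A_0>0$. We seek a bounded $A_0$-approximation of $f$ on $\Delta_0$ at level $j$. Let $\Delta$ be a disc with $\Delta_0$ in its interior.

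Let $t$ be a basis of $k$, and write $\delta_{j-1}t=\Phi_0(t)$. By Lemma \ref{descent}, we can choose an invertible matrix $T_0$ over $k$ so that the forms $T_0^{-1}dt$ are adapted to a stable flag. With a suitable ordering, the matrix
\[
\Lambda_0=T_0^{-1}\big(\Phi_0'(t)T_0-\delta_{j-1}T_0\big)
\]
is then upper triangular, where $\Phi_0'$ denotes the Jacobian matrix.

Put $B=\beta M_j$. We take $\beta$ so large that Lemma \ref{diagonal} applies to the diagonal entries of $\Lambda_0$ and to any $\lambda$ with $\lim|\lambda|/M_j\le1$, and so that
\begin{equation}\label{Wsmall}
W\le e^{-(A_0+1)M_j}\quad\text{on }\Delta_0\cap\R.
\end{equation}
We then take $L$ so large that
\begin{equation}\label{mL}
m(Nz)^L\le e^{-M_j}W(z)\qquad(z\in J).
\end{equation}

The first task is to find a differential system which is correct up to $O(m^L)$. Consider $f$, the $\delta t_i$, and the $\delta\mu/\mu$ for $\mu$ in a $\Q$-basis of $\Mon$. These lie in $O_{j-1}$, by \eqref{logder}. By Lemma \ref{dense}, each is a finite sum of terms $c\mu$ with $w(\mu)\ge0$, up to an error $O(m^L)$. By linearity, the same finite set of monomials serves for $\delta\mu/\mu$ for every $\mu\in\Mon$. Each monomial other than $1$ in this set is a positive integer power of some $\nu_i\in\Mon$ with $0<w(\nu_i)\le1$. Putting $y=(t,\nu)$, we obtain
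\begin{equation}\label{system}
\delta y=\Phi(y)+O(m^L),\qquad f=\Psi(y)+O(m^L).
\end{equation}
Here $\Phi$ and $\Psi$ are polynomials in $\nu$ whose coefficients are subanalytic functions of $t$.

We have $\Phi(t,0)=(\Phi_0(t),0)$, and $\Psi(t,0)=\pi_{j-1}f$ is bounded. The component of $\Phi$ corresponding to $\nu_i$ is $\nu_i$ times a polynomial with constant term $\lambda_i=\pi_{j-1}(\delta\nu_i/\nu_i)$. Since $w(\nu_i)\le1$, we have $\lim|\lambda_i|/M_j\le1$. Let $T$ be the block diagonal matrix with blocks $T_0$ and the identity. Then
\begin{equation}\label{Lambda}
\Lambda=T^{-1}\big(\Phi'(t,0)T-\delta_{j-1}T\big)
\end{equation}
is upper triangular over $k$. Its diagonal consists of that of $\Lambda_0$ and the $\lambda_i$. So our choice of $\beta$ is valid for all its diagonal entries, although $\Lambda$ depends on $L$.

Now take $A$-approximations $\tilde t,\tilde T,\tilde\Lambda$ at level $j-1$, with $\tilde\Lambda$ upper triangular. From here on, moderate and small refer to this level. We write $M=M_{j-1}$, and $C$ denotes constants independent of $A$ and $N$. Comparison with an approximation of $T^{-1}$ shows that $\tilde T^{-1}$ is moderate. Put $Y=(\tilde t,0)$. Applying Lemma \ref{tube} to the coefficients of $\Phi$ and $\Psi$, we get moderate holomorphic extensions $\hat\Phi(z,h)$ and $\hat\Psi(z,h)$ of $\Phi(Y(z)+h)$ and $\Psi(Y(z)+h)$ to a tube.

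Define $u$ on $J$ by
\[
y(Nz)=Y(z)+\tilde T(z)u(z).
\]
Then $u$ is small, since $\nu_i\in I_{j-1}$. By \eqref{system},
\begin{equation}\label{ueq}
u'=z^{-1}\tilde\Lambda u+G(z,u)+\eta(z),
\end{equation}
where
\[
G(z,v)=z^{-1}\tilde T^{-1}\big(\hat\Phi(z,\tilde Tv)-zY'-z\tilde T'v-\tilde T\tilde\Lambda v\big).
\]
By \eqref{mL}, $\eta/W$ is small. The function $G$ is holomorphic and moderate on a tube. On $k$, the difference $\delta-\delta_{j-1}$ takes values in $I_{j-1}$. So the identities $\delta_{j-1}t=\Phi_0(t)$ and \eqref{Lambda} show that $G(z,0)$ and $\partial_vG(z,0)$ are small on the real axis, and hence on $\Delta$. Let $\epsilon=e^{-A'M}$ bound these two functions, as well as $u$ and $\eta/W$. By increasing $A$ we can make $A'$ as large as we wish.

Let $z_i$ be the endpoint of $J$ which Lemma \ref{diagonal} assigns to the $i$th diagonal entry of $\Lambda$. For a continuous vector function $g$ on $J$, let $\mathcal Gg$ be the solution $v$ of
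\[
v'=z^{-1}\tilde\Lambda v+g,\qquad v_i(z_i)=u_i(z_i).
\]
We solve this system from the last row upwards, using Lemma \ref{linear} in each row. For both $\|\cdot\|_J$ and $\|\cdot\|_B$ this gives
\[
\|\mathcal Gg\|\le e^{CM}(\epsilon+\|g\|),\qquad\|\mathcal Gg_1-\mathcal Gg_2\|\le e^{CM}\|g_1-g_2\|.
\]

Expand $G$ in powers of $v$. The coefficients of order $l$ lie in $\A(\Delta)$ and are bounded by $e^{C(l+1)M}$. Both norms are algebra norms, and both are at most $\|\cdot\|_\Delta$ on $\A(\Delta)$. So on the ball $\|v\|\le\sqrt\epsilon$, in either norm, the map $v\mapsto G(\cdot,v)+\eta$ is bounded by $e^{CM}\epsilon$ and has Lipschitz constant at most $e^{CM}\sqrt\epsilon$.

Fix $A$ so large that $v\mapsto\mathcal G(G(\cdot,v)+\eta)$ is a contraction of both balls. By \eqref{ueq}, its unique fixed point in the ball for $\|\cdot\|_J$ is $u$. That ball contains the ball for $\|\cdot\|_B$, so $\|u\|_B\le\sqrt\epsilon$. Hence there is $U$ with entries in $\A(\Delta)$ such that $\|U\|_\Delta\le2\sqrt\epsilon$ and $|u-U|\le W$ on $J$.

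Finally, put $\tilde f(z)=\hat\Psi(z,\tilde T(z)U(z))$. By \eqref{Wsmall}, \eqref{mL} and \eqref{system}, on $\Delta_0\cap\R$ we have
\[
|\tilde f(z)-f(Nz)|\le e^{CM}W(z)\le e^{-A_0M_j}
\]
for large $N$, since $M=o(M_j)$. By Lemma \ref{tube}, if $A$ was taken large enough then $\tilde f$ is within $1$ of the approximation at level $j-1$ of the bounded germ $\Psi(t,0)$. So $\tilde f$ is bounded independently of $N$.
\end{proof}

\section{Functions taking integer values}

We now prove Theorem \ref{four}, which we restate together with Theorem \ref{polya}.

\begin{thm*}
Suppose that $f$ is definable and integer-valued, and that $f(x)=O(C^x)$ for some $C<4$. Then $f(x)=\sum P_i(x)\alpha_i^x$ for large $x$, where each $\alpha_i$ is an algebraic integer with all its conjugates in $(0,C]$, and $P_i\in\Q(\alpha_i)[X]$. If $C<2$, then $f$ is eventually a polynomial with rational coefficients.
\end{thm*}

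\begin{proof}
We can assume that $f$ is nonzero as a germ. Then $|f(n)|\ge1$ for large $n$, so $g=f'/f$ has a limit $s\in[0,\log C]$. Take $H$ containing $f$, as in Proposition \ref{field}, and fix a disc $\Delta$ and $A>0$. By Theorem \ref{induction} and Lemma \ref{growth}, $g$ has arbitrarily accurate approximations $\tilde g$ at level $r$ which tend to $s$. Take one with $N=n$, and put
\[
F(z)=f(n)\exp\int_n^z\tilde g(\zeta/n)\,d\zeta\qquad(z\in n\Delta).
\]
If $\tilde g$ is sufficiently accurate, then for large $n$
\begin{equation}\label{Fbounds}
|F(z)|\le e^{s\Re z+n}\ \text{ on }n\Delta,\qquad|F-f|\le e^{-An}\ \text{ on }nJ.
\end{equation}

The interval $[0,e^s]$ has length less than $4$. By Fekete's theorem \cite{Fekete}, there are a nonzero $Q\in\Z[X]$ and $\tau<1$ such that $|Q|<\tau$ on this interval. Let $q\ge1$ be the degree of $Q$. Choose positive integers $c\ge q$ and $\ell$ such that
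\[
|Q(e^{s+v})|\le\tau e^{c|v|}\quad(v\in\C),\qquad\tau^\ell e^{s+1}<1.
\]
Let $S$ be the shift, so that $Sf(x)=f(x+1)$. We claim that there is $n_0\ge q$ such that
\begin{equation}\label{vanish}
Q(S)^kf(n)=0\qquad(n\ge n_0,\ \ell n\le k\le2\ell n).
\end{equation}

Write $Q^k=\sum q_lX^l$, and put $\Theta(\zeta)=\sum q_le^{sl}/(\zeta-l)$. For $\Re\zeta=-1$ we have
\[
\Theta(\zeta)=-\int_0^\infty Q(e^{s-v})^ke^{v\zeta}\,dv.
\]
For $|\zeta|=ck+1$ we have $\Theta(\zeta)=\int Q(e^{s+v})^ke^{-v\zeta}\,dv$, the integral being taken along the ray on which $v\zeta>0$. In both cases $|\Theta(\zeta)|\le\tau^k$.

Let $\Gamma$ be the boundary of the region $\{\Re\zeta\ge-1,\ |\zeta|\le ck+1\}$. We can fix $\Delta$ so that $n+\Gamma$ lies inside $n\Delta$ for all large $n$ and all $k\le2\ell n$. The residue theorem and \eqref{Fbounds} give
\[
|Q(S)^kF(n)|=\left|\frac1{2\pi i}\int_\Gamma F(n+\zeta)e^{-s\zeta}\Theta(\zeta)\,d\zeta\right|\le(ck+1)\tau^ke^{(s+1)n}.
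\]
This tends to $0$ as $n\to\infty$, uniformly for $\ell n\le k\le2\ell n$. Replacing $F$ by $f$ causes an error of at most $e^{-An}\sum|q_l|$, which also tends to $0$ if $A$ is large enough. As $Q(S)^kf(n)$ is an integer, \eqref{vanish} follows.

We turn \eqref{vanish} into a single recurrence by an induction like that of \cite[Lemma 2.1]{BMRW}. Put $k_0=2\ell n_0$ and $h=Q(S)^{k_0}f$. Let $n_1\ge n_0$, and suppose that $h$ vanishes at the integers in $[n_0,n_1)$. Let $i\ge0$ be least such that $k=k_0+i$ and $n=n_1-qi$ satisfy $k\ge\ell n$. If $i=0$, then $n\ge n_0$ and $k\le2\ell n$. If $i>0$, then minimality gives $k\le\ell(n+q)$. So $n\ge2n_0-q\ge n_0$, and again $k\le2\ell n$. By \eqref{vanish}, $Q(S)^ih(n)=0$. The left side is a nonzero multiple of $h(n_1)$, so $h(n_1)=0$.

Hence $f(n)=\sum P_i(n)\alpha_i^n$ for large integers $n$, with distinct nonzero $\alpha_i$ and nonzero polynomials $P_i$. The real function
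\[
f_1(x)=f(x)-\sum_{\alpha_i>0}P_i(x)\alpha_i^x
\]
is definable, so its sign is eventually constant. The series $\sum f_1(n)X^n$, summed over large $n$, is a rational function with no positive pole. By Pringsheim's theorem it is a polynomial. So every $\alpha_i$ is positive, and by o-minimality $f_1$ vanishes for large $x$.

The growth bound gives $\alpha_i\le C$. Since the $f(n)$ are integers, the $\alpha_i$ are algebraic integers by Fatou's lemma, and the pairs $(\alpha_i,P_i)$ are permuted by Galois conjugation. This proves the first assertion. If $C<2$, then the norm of $\alpha_i-1$ has modulus less than $1$, and so $\alpha_i=1$.
\end{proof}

We finish with the example promised in the introduction. Le Gal \cite{LeGal} calls a smooth $h:\R\to\R$ \emph{strongly transcendental} if, for any distinct $x_1,\dots,x_n$, the numbers $x_i$ and $h^{(l)}(x_i)$, $0\le l\le m$, have transcendence degree $n(m+2)-O(1)$ as $m\to\infty$. He proves that such functions exist, and that the expansion of the real field by $h|_{[0,1]}$ is then o-minimal. The condition is unaffected by adding a smooth function whose derivatives at each point generate a field of finite transcendence degree.

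Take such an $h$ with $h(0)=1$. Let $\chi(v)=\exp(1-1/(1-4v^2))$ for $|v|<1/2$, and $\chi(v)=0$ otherwise. Put
\[
h_1(u)=h(u)+\sum_{n\ge1}\epsilon_n\chi(1/u-n)\qquad(u>0),
\]
and $h_1(u)=h(u)$ for $u\le0$. Here we choose $|\epsilon_n|\le e^{-\sqrt n}$ so that $e^{\sqrt n}h_1(1/n)\in\Z$. The sum is smooth and flat at $0$, so $h_1$ is strongly transcendental. Then $e^{\sqrt x}h_1(1/x)$ is integer-valued and asymptotic to $e^{\sqrt x}$. It belongs to the Pfaffian closure of $(\R,+,\cdot,h_1|_{[0,1]})$, which is o-minimal by \cite{Speissegger}. So Theorem \ref{polya} fails if $\Ran$ is replaced by an arbitrary o-minimal structure.

\end{document}
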